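\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A first moment proof that SLE curves\\ have zero Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rezaei's theorem that, for $0<\kappa<8$ and
$d=1+\frac{\kappa}{8}$, the $SLE_\kappa$ curve almost surely has Hausdorff
$d$-measure zero. The only SLE estimate used is the one-point estimate.
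\end{abstract}

\section{Introduction}

The Schramm-Loewner evolution $SLE_\kappa$ was introduced in \cite{Sch} to
describe the scaling limits of interfaces in critical planar lattice models.
In its chordal version it is a random curve from $0$ to $\infty$ in the upper
half-plane $\Half$. The curve fills space when $\kappa\geq 8$, and we assume
throughout that $0<\kappa<8$.

Beffara \cite{Bf} showed that the curve has Hausdorff dimension
$d=1+\frac{\kappa}{8}$. Its natural $d$-dimensional length, the natural
parametrization, was constructed by Lawler and Sheffield \cite{LS} and Lawler
and Zhou \cite{LZ}, and identified with Minkowski content by Lawler and Rezaei
\cite{LR}. Lawler and Sheffield conjectured that the Hausdorff $d$-measure, in
contrast, vanishes. Rezaei \cite{Rez} proved this by covering the curve with
disks in which its natural length is unusually large. To produce such disks he
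follows the curve, conditioned to come near a given point, through many
scales. At each scale the curve is steered along a spiral and then controlled
as it passes a long sequence of crosscuts. The aim of this paper is to prove
the same theorem with much less.

We recall the definition. For $V\subset\mathbb{C}$ and $\epsilon>0$, put
\[
\Haus^d_\epsilon(V)=\inf\Big\{\sum_j(\diam U_j)^d \;:\;
V\subset\bigcup_j U_j,\ \diam U_j<\epsilon\Big\},
\]
the covers being countable. Each $\Haus^d_\epsilon$ is an outer measure, and as
$\epsilon\downarrow0$ these increase to the \emph{Hausdorff $d$-measure}
$\Haus^d$, which is additive on Borel sets.

\begin{theorem}[Rezaei]\label{main}
Let $0<\kappa<8$ and $d=1+\frac{\kappa}{8}$, and let $\gamma$ be a chordal
$SLE_\kappa$ curve from $0$ to $\infty$ in $\Half$. With probability one,
\[ \Haus^d(\gamma)=0. \]
\end{theorem}

The question of the exact gauge function, raised by Schramm and again in
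\cite{Rez}, has recently been answered by OpenAI \cite{OAI1,OAI2}: the gauge
$r^d(\log\log\frac1r)^{(2-d)/2}$ gives positive and finite measure to the
segments of the curve. Zhan \cite{Zh1} showed that this measure is a multiple
of natural length. The upper bound in \cite{OAI2} implies Theorem \ref{main},
but it is a quantitative refinement of Rezaei's multiscale argument and is
considerably longer. Our proof uses none of these results, and it says nothing
about the gauge.

We argue by contradiction and let $\Haus^d$ itself play the role of natural
length. This saves work in two places. First, a set of finite Hausdorff
measure can only rarely have more measure in a small disk than it costs to
cover that disk. It is therefore enough to find such disks at \emph{one} scale
at a time, and there is no iteration and no conditioned SLE. Second, to see
that the measure of a fixed set can be large, it is enough to see that its
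\emph{conditional expectation} can be large. This is an integral over a
deterministic slit domain, so the curve never has to be followed through the
spiral. The natural parametrization, two-sided radial SLE and second moment
estimates do not appear.

Several ingredients come from earlier work. The spiral, and the count
$k^2\cdot k^{-d}$ for the mass it holds, are Rezaei's \cite[Section 3]{Rez}.
The first observation above is a form of the classical upper density bound
\cite[Chapter 6]{Mat}. Comparing Hausdorff measure with the cost of a coarse
cover is familiar for self-similar sets; see Graf \cite{Gr} for the vanishing
of the measure in the random case, and Farkas and Fraser \cite{FF}. The
conditional expectation is the analogue of the supermartingale $\Psi_t$ of
\cite{LS}. Zhan \cite{Zh1} studies the mean and conditional mean of the exact
gauge measure in the same way as we do in Section \ref{mean}, and in
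\cite{Zh2} he derives from \cite{OAI2} a sharp counterpart of our Lemma
\ref{heavy} for natural length.

\section{SLE and its mean Hausdorff measure}

We write $a=2/\kappa$. The assumption on $\kappa$ gives $1<d<2$ and $4a-1>0$.
The letters $c,C$ denote positive finite constants which depend only on
$\kappa$ and may change from line to line, and $\asymp$ means comparable up to
such constants. The open disk with center $z$ and radius $r$ is $B(z,r)$, and
$dA$ is area measure.

\subsection{Schramm-Loewner evolution and the one-point estimate}\label{sle}

The facts in this subsection are standard; see \cite[Chapters 3, 4 and
6]{Law}. Given a continuous real function $V$ with $V_0=0$, the solution of
\[
\dot g_t(z)=\frac{a}{g_t(z)-V_t},\qquad g_0(z)=z,
\]
is a conformal map $g_t$ from a domain $H_t\subset\Half$ onto $\Half$. Set
\[
Z_t=g_t-V_t,\qquad f_t=Z_t^{-1}:\Half\to H_t,\qquad
S_t(z)=\sin\arg Z_t(z).
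\]
We write $f_t^V$ when the driving function needs to be displayed. For fixed
$T$, this map depends continuously on $V$:
\begin{equation}\label{cont}
|f_T^V(z)-f_T^W(z)|\leq 2e^{aT/(\Im z)^2}\max_{0\leq t\leq T}|V_t-W_t|.
\end{equation}
Indeed, $h_t=g_{T-t}(f_T(z))$ runs from $z+V_T$ to $f_T(z)$, solves
$\dot h_t=-a/(h_t-V_{T-t})$ and has $\Im h_t\geq\Im z$, so \eqref{cont}
follows from Gronwall's inequality.

If $\eta$ is a simple path which starts at $0$ and otherwise lies in $\Half$,
then $H_T=\Half\setminus\eta$ for some $T$ and some continuous $V$
\cite[Section 4.1]{Law}. The map $Z_T$ then extends continuously to each side
of $\eta$. It sends the tip to $0$, the left side to negative numbers and the
right side to positive numbers.

$SLE_\kappa$ is obtained by taking for $V$ a standard Brownian motion $U$,
with filtration $(\F_t)$. By \cite{RS} there is then a continuous curve
$\gamma$ in $\overline{\Half}$ such that $H_t$ is the unbounded component of
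$\Half\setminus\gamma[0,t]$. We also write $\gamma$ for the set
$\gamma[0,\infty)$.

\begin{proposition}[Scaling and the Markov property]\label{markov}
For every $\lambda>0$, the set $\lambda\gamma$ has the same law as $\gamma$.
If $\tau$ is a stopping time, then on $\{\tau<\infty\}$ and given $\F_\tau$,
the curve $\tilde\gamma$ driven by $U_{\tau+t}-U_\tau$ is an $SLE_\kappa$, and
\[
\gamma[\tau,\infty)\subset\overline{H_\tau},\qquad
\gamma\cap H_\tau=f_\tau(\tilde\gamma\cap\Half).
\]
\end{proposition}

We need two forms of Koebe's theorem. If $f$ maps $\Half$ conformally onto
$D$, then for $\zeta\in\Half$ and compact $K\subset\Half$,
\begin{equation}\label{koebe}
\frac12\leq\frac{\dist(f(\zeta),\partial D)}{|f'(\zeta)|\Im\zeta}\leq2,
\qquad\quad \max_K|f'|\leq C_K\min_K|f'|,
\end{equation}
where $C_K$ depends only on $K$.

The one-point estimate is \cite[Proposition 4 and Corollary 5]{Bf}. A sharper
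version is proved in \cite{LR}.

\begin{proposition}[One-point estimate]\label{onepoint}
Let $f$ map $\Half$ conformally onto $D$, let $z=f(\zeta)$, and let
$\delta=\dist(z,\partial D)$. For $0<r<\delta/2$,
\[
\Prob\big[\dist\big(z,f(\gamma\cap\Half)\big)\leq r\big]\asymp
\Big(\frac r\delta\Big)^{2-d}(\sin\arg\zeta)^{4a-1}.
\]
\end{proposition}

\subsection{The mean Hausdorff measure}\label{mean}

For Borel sets $V\subset\Half$ define\footnote{For compact $K$, the quantity
$\Haus^d_\epsilon(\gamma[0,n]\cap K)$ is an upper semicontinuous function of
the path, because covers may be taken open. Hence $\mu(K)$ is a random
variable. Once $\mu$ is known to be locally finite, the monotone class theorem
gives the same for all Borel sets.}
\[
\mu(V)=\Haus^d(\gamma\cap V),\qquad \nu(V)=\E[\mu(V)].
\]

\begin{proposition}\label{density}
The measure $\nu$ is finite on compact subsets of $\Half$, and there is a
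Borel function $\varphi:(0,\pi)\to[0,\infty)$ such that
\[ \nu(dz)=|z|^{d-2}\,\varphi(\arg z)\,dA(z). \]
\end{proposition}

\begin{proof}
Take a closed square $K\subset\Half$ of side $\ell$, at distance $h$ from
$\R$, and cut it into $n^2$ equal squares. Let $N_n$ be the number of these
that meet $\gamma$. Then $\mu(K)\leq\liminf_n N_n(2\ell/n)^d$, and for large
$n$ Proposition \ref{onepoint} gives
$\E[N_n]\leq Cn^2\big(\ell/(nh)\big)^{2-d}$. By Fatou's lemma,
$\nu(K)\leq Ch^{d-2}\ell^2$. So $\nu$ has a locally bounded density, which we
may take to be
\[ \rho(z)=\limsup_{r\downarrow0}\frac{\nu(B(z,r))}{\pi r^2}. \]
Scaling gives $\nu(\lambda V)=\lambda^d\nu(V)$, and hence
$\rho(\lambda z)=\lambda^{d-2}\rho(z)$. Put
$\varphi(\theta)=\rho(e^{i\theta})$.
\end{proof}

Near each point $z$, a conformal map $f$ multiplies distances by
$|f'(z)|+o(1)$. Therefore $\Haus^d(f(E))=\int_E|f'|^d\,d\Haus^d$ for Borel
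$E\subset\Half$. In the setting of Proposition \ref{markov}, with
$\tilde\mu$ the measure associated with $\tilde\gamma$, this gives
\begin{equation}\label{future}
\mu(V)\geq\int_{f_\tau^{-1}(V)}|f_\tau'|^d\,d\tilde\mu .
\end{equation}

\section{Proof of Theorem \ref{main}}

Since $d>1$ we have $\Haus^d(\R)=0$. By Proposition \ref{density}, it remains
to show that the number
\[ m=\int_0^\pi\varphi(\theta)\,d\theta \]
is zero. \emph{Assume for the rest of this section that $m>0$.}

Fix the rectangle $Q=(-2,2)\times(3,4)$. Call an open disk $B\subset Q$
\emph{heavy} if $\mu(B)>2(\diam B)^d$. We prove in Lemma \ref{heavy} below
that every such disk satisfies
\begin{equation}\label{key}
\Prob[B\text{ is heavy}]\geq c\,(\diam B)^{2-d}.
\end{equation}

Let us first see that \eqref{key} is impossible. Place $4n^2$ disjoint open
disks of diameter $1/n$ in $Q$, and let $X_n$ be the number of heavy ones. By
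\eqref{key},
\begin{equation}\label{many}
\E[n^{-d}X_n]\geq4c\qquad\text{for all }n.
\end{equation}
On the other hand, $\mu(Q)$ is integrable by Proposition \ref{density}, and in
particular finite almost surely. The part of $\gamma\cap Q$ outside the heavy
disks has measure at most $\mu(Q)-2n^{-d}X_n$, and the heavy disks can be
covered by themselves at cost $n^{-d}X_n$. Since $\Haus^d_{2/n}$ is
subadditive and at most $\Haus^d$,
\[
\Haus^d_{2/n}(\gamma\cap Q)\leq\mu(Q)-n^{-d}X_n .
\]
The left side tends to $\mu(Q)$ by the definition of Hausdorff measure. Thus
$n^{-d}X_n\to0$ almost surely, and $0\leq n^{-d}X_n\leq\mu(Q)$. By dominated
convergence $\E[n^{-d}X_n]\to0$, which contradicts \eqref{many}.

So the theorem follows from \eqref{key}. The next lemma reduces \eqref{key} to
a statement with no uniformity in it, namely that $\mu(Q)$ is an unbounded
random variable.

\begin{lemma}\label{heavy}
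If $m>0$, there is $c>0$ such that \eqref{key} holds for every open disk
$B\subset Q$.
\end{lemma}

\begin{proof}
Let $z$ be the center of $B$. For $r,s\in(0,1)$, to be chosen, put
\[
\tau=\inf\{t:|\gamma(t)-z|\leq r\},\qquad
E=\{\tau<\infty,\ z\in H_\tau,\ S_\tau(z)\geq s\}.
\]
Suppose that $\tau<\infty$. The disk $B(z,r)$ lies in one component of
$\Half\setminus\gamma[0,\tau]$. If $z\notin H_\tau$, the curve never enters
this disk. If $z\in H_\tau$, then $\dist(z,\partial H_\tau)=r$, and by
Propositions \ref{markov} and \ref{onepoint} the conditional probability given
$\F_\tau$ of $\{\dist(z,\gamma)\leq r/3\}$ is at most $CS_\tau(z)^{4a-1}$.
Using Proposition \ref{onepoint} twice more, now in $\Half$, we obtain
\[
c\,r^{2-d}\leq\Prob[\dist(z,\gamma)\leq r/3]
\leq C\,\Prob[E]+Cs^{4a-1}\,\Prob[\tau<\infty]
\]
and $\Prob[\tau<\infty]\leq Cr^{2-d}$. Since $4a-1>0$, we can fix $s$,
depending only on $\kappa$, so small that
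\begin{equation}\label{angle}
\Prob[E]\geq c\,r^{2-d}\qquad\text{for all }z\in Q,\ 0<r<1.
\end{equation}

On the event $E$, let
\[
\lambda=|Z_\tau(z)|,\qquad\zeta=Z_\tau(z)/\lambda,\qquad
F(w)=f_\tau(\lambda w).
\]
Then $F$ maps $\Half$ conformally onto $H_\tau$, with $F(\zeta)=z$,
$|\zeta|=1$ and $\Im\zeta\geq s$. The rectangle $K=[-2,2]\times[s,4]$ contains
both $\zeta$ and $Q$. By \eqref{koebe} there is $L\geq1$, depending only on
$s$, such that
\[ r/L\leq|F'|\leq Lr\quad\text{on }K. \]
Now choose $r=(\diam B)/(12L)$. As $K$ is convex and $\diam K<6$, we have
$F(Q)\subset B(z,6Lr)=B$. Applying \eqref{future},
\[
\mu(B)\geq(r/L)^d\,\hat\mu(Q),\qquad\text{where }
\hat\mu(Q)=\Haus^d(\lambda^{-1}\tilde\gamma\cap Q).
\]
So $B$ is heavy if $E$ occurs and $\hat\mu(Q)>N:=2(12L^2)^d$. Since $\lambda$
is $\F_\tau$-measurable, Proposition \ref{markov} shows that the conditional
law of $\hat\mu(Q)$ given $\F_\tau$ is the law of $\mu(Q)$. Therefore
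\[
\Prob[B\text{ is heavy}]\geq\Prob[E]\;\Prob[\mu(Q)>N].
\]
The last factor depends only on $\kappa$, and it is positive by the following
lemma. Together with \eqref{angle}, this proves \eqref{key}.
\end{proof}

\begin{lemma}\label{unbounded}
If $m>0$, then $\Prob[\mu(Q)>N]>0$ for every $N<\infty$.
\end{lemma}

\begin{proof}
For a conformal map $f$ defined on $\Half$, put
\[
\Psi(f)=\int_\Half 1\{f(z)\in Q\}\,|f'(z)|^d\,\nu(dz).
\]
By \eqref{future}, $\E[\mu(Q)\mid\F_T]\geq\Psi(f_T^U)$ for every deterministic
$T$. So it is enough to find $T$ such that $\Psi(f_T^U)>N$ with positive
probability. Since $Q$ is open, \eqref{cont}, Cauchy's formula and Fatou's
lemma show that $V\mapsto\Psi(f_T^V)$ is lower semicontinuous in the uniform
norm. Brownian motion lies with positive probability in any uniform
neighborhood of a continuous function on $[0,T]$ that starts at $0$. Hence it
is enough to find \emph{one} $T$ and \emph{one} continuous $V$ with
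$\Psi(f_T^V)>N$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\fill[gray!25] (-2,3) rectangle (2,4);
\draw (-3.8,0)--(3.8,0);
\draw[thick] (0,0)--(-3,1)--(-3,4)--(3,4)--(3,1)--(-2.75,1)
 --(-2.75,3.75)--(2.75,3.75)--(2.75,1.25)--(-2.5,1.25)
 --(-2.5,3.5)--(2.5,3.5)--(2.5,1.5)--(-2.25,1.5)
 --(-2.25,3.25)--(2.25,3.25)--(2.25,1.75)--(-2,1.75)
 --(-2,3)--(2,3)--(2,2)--(-1.75,2);
\foreach \y in {3,3.25,3.5,3.75,4} \draw[thick,->] (-0.2,\y)--(0.1,\y);
\fill (-1.75,2) circle (1.3pt);
\node[below] at (0,0) {$0$};
\node[right] at (3,2.5) {$\eta$};
\end{tikzpicture}
\caption{The spiral $\eta$ for $k=4$. The rectangle $Q$ is shaded.}
\label{spiral}
\end{figure}

Let $k$ be a positive integer and $t_j=j/k$. Let $\eta$ be the simple
polygonal path that goes from $0$ to $(-3,1)$ and then, for $j=0,1,\dots,k$ in
turn, visits
\[
(-3+t_j,\,4-t_j),\quad(3-t_j,\,4-t_j),\quad(3-t_j,\,1+t_j),\quad
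(-3+t_{j+1},\,1+t_j);
\]
see Figure \ref{spiral}. It cuts $Q$ into the $k$ channels
\[ R_j=(-2,2)\times(4-t_j,\,4-t_{j-1}),\qquad 1\leq j\leq k, \]
and it runs from left to right along the floor and the ceiling of each of them.

Choose $T$ and $V$ with $H_T=\Half\setminus\eta$, and consider the harmonic
function $u=\arg Z_T$, which takes values in $(0,\pi)$. We have
$|\nabla u|=|Z_T'/Z_T|$. So Proposition \ref{density} and the substitution
$z=Z_T(w)$ give
\begin{equation}\label{psi}
\Psi(f_T^V)=\sum_{j=1}^k\int_{R_j}|\nabla u|^{2-d}\,\varphi(u)\,dA .
\end{equation}

The floor of $R_j$ is on the left side of $\eta$ and the ceiling is on the
right side. Hence $u|_{R_j}$ has boundary value $\pi$ on the floor and $0$ on
the ceiling. This has two consequences. First, $u$ takes every value in
$(0,\pi)$ on every vertical cross-section of $R_j$, so that
\[
\int_{4-t_j}^{4-t_{j-1}}\varphi(u(x+iy))\,|\partial_yu(x+iy)|\,dy\geq m,
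\qquad |x|<2.
\]
Second, by reflection in the floor and in the ceiling, $u|_{R_j}$ extends to a
harmonic function bounded by $2\pi$ on the concentric rectangle of the same
width and three times the height. This rectangle contains $B(w,1/k)$ whenever
$w\in R_j$ and $|\Re w|\leq1$. At such points the interior gradient estimate
gives $|\nabla u|\leq Ck$, and since $d>1$,
\[
|\nabla u|^{2-d}\geq(Ck)^{1-d}\,|\partial_yu| .
\]
Integrating over $|x|\leq1$, we see that each of the $k$ terms in \eqref{psi}
is at least $2m(Ck)^{1-d}$. Therefore
\[ \Psi(f_T^V)\geq 2m\,C^{1-d}\,k^{2-d}. \]
Since $d<2$, this exceeds $N$ when $k$ is large.
\end{proof}

This establishes \eqref{key} under the assumption $m>0$, and we have seen that
\eqref{key} cannot hold. Hence $m=0$, so $\E[\Haus^d(\gamma)]=\nu(\Half)=0$,
and Theorem \ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{Bf} V. Beffara, The dimension of the SLE curves, \emph{Ann. Probab.}
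36 (2008), 1421--1452.

\bibitem{FF} \'A. Farkas and J. M. Fraser, On the equality of Hausdorff
measure and Hausdorff content, \emph{J. Fractal Geom.} 2 (2015), 403--429.

\bibitem{Gr} S. Graf, Statistically self-similar fractals, \emph{Probab.
Theory Related Fields} 74 (1987), 357--392.

\bibitem{Law} G. F. Lawler, \emph{Conformally Invariant Processes in the
Plane}, Amer. Math. Soc., 2005.

\bibitem{LR} G. F. Lawler and M. A. Rezaei, Minkowski content and natural
parameterization for the Schramm-Loewner evolution, \emph{Ann. Probab.} 43
(2015), 1082--1120.

\bibitem{LS} G. F. Lawler and S. Sheffield, A natural parametrization for the
Schramm-Loewner evolution, \emph{Ann. Probab.} 39 (2011), 1896--1937.

\bibitem{LZ} G. F. Lawler and W. Zhou, SLE curves and natural
parametrization, \emph{Ann. Probab.} 41 (2013), 1556--1584.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
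Spaces}, Cambridge Univ. Press, 1995.

\bibitem{OAI1} OpenAI, An exact Hausdorff gauge for SLE, preprint,
September 25, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI2} OpenAI, An explicit exact Hausdorff gauge for SLE, preprint,
September 26, 2026, \texttt{github.com/openai/math}.

\bibitem{Rez} M. A. Rezaei, Hausdorff measure of SLE curves, \emph{Stochastic
Process. Appl.} 128 (2018); arXiv:1212.5847.

\bibitem{RS} S. Rohde and O. Schramm, Basic properties of SLE, \emph{Ann. of
Math.} 161 (2005), 883--924.

\bibitem{Sch} O. Schramm, Scaling limits of loop-erased random walks and
uniform spanning trees, \emph{Israel J. Math.} 118 (2000), 221--288.

\bibitem{Zh1} D. Zhan, An exact Hausdorff measure as natural length for SLE,
arXiv:2610.15066.

\bibitem{Zh2} D. Zhan, Exponential integrability of SLE Minkowski content,
arXiv:2611.34878.

\end{thebibliography}

\end{document}
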